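\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\ff}{\mathfrak f}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\GA}{\Gamma_{A;n}}
\newcommand{\GB}{\Gamma_{B;n}}
\newcommand{\GC}{\Gamma_{C;n}}
\newcommand{\GD}{\Gamma_{D;n}}
\newcommand{\tA}{\widetilde A_{n-1}}
\newcommand{\tD}{\widetilde D_{n-1}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{All Extremal Presentations of the Classical Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite graph determines a variety that parametrizes the Lie algebras of maximal dimension generated by extremal elements, one for each vertex, which commute along the nonedges. Over an algebraically closed field of characteristic not $2$, we find all graphs and all parameters for which this Lie algebra is classical. There are six infinite families of graphs and four sporadic graphs. For each family, the parameters form the complement of an explicit hypersurface in an affine space. In characteristic $0$, no other simple Lie algebra arises from a graph with ten or more vertices.
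\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be an algebraically closed field of characteristic not $2$. An element $x\neq0$ of a Lie algebra is \emph{extremal} if $(\ad x)^2$ has image in $\FF x$, and it is a \emph{sandwich} if $(\ad x)^2=0$. Let $\Gamma$ be a simple graph with vertices $1,\dots,n$, where $n\ge2$. Let $\mathcal F_\Gamma$ be the Lie algebra with generators $x_1,\dots,x_n$ and relations $[x_i,x_j]=0$ for nonadjacent $i,j$. For an $n$-tuple $\ff$ of linear functionals on $\mathcal F_\Gamma$, let $\LL(\Gamma,\ff)$ be the quotient of $\mathcal F_\Gamma$ by the relations
\[
[x_i,[x_i,y]]=\ff_i(y)\,x_i\qquad(y\in\mathcal F_\Gamma).
\]
Its dimension is at most $d(\Gamma):=\dim\LL(\Gamma,0)$. The tuples for which equality holds form an affine variety $X(\Gamma)$.

In 't panhuis, Postma and Roozemond \cite{PPR} gave four families of graphs for which $\LL(\Gamma,\ff)$ is a classical Lie algebra on an open dense subset of $X(\Gamma)$. Here \emph{classical} means isomorphic to $\sll_N$ or $\spp_N$ with $N\ge2$, or to $\oo_N$ with $N\ge7$. We determine all pairs $(\Gamma,\ff)$ with $\ff\in X(\Gamma)$ for which $\LL(\Gamma,\ff)$ is classical.

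The following graphs occur. The graph $\GC$ is the path $1,2,\dots,n$. Adding the edge $\{1,n\}$ to it gives the cycle $\tA$, and adding $\{1,3\}$ instead gives $\GA$. Adding $\{n-2,n\}$ to $\GA$ gives $\GD$. Deleting $\{n-1,n\}$ from $\GD$ gives $\GB$, and deleting $\{1,2\}$ as well gives the affine Dynkin diagram $\tD$. The \emph{diamond} is $K_4$ minus an edge. The \emph{house} is a $5$-cycle with one chord. The \emph{kite} is a diamond with a leaf attached to a vertex of degree $2$.

\begin{table}[ht]
\begin{tabular}{llc@{\qquad\qquad}llc}
$\Gamma$&algebra&$\dim X(\Gamma)$&$\Gamma$&algebra&$\dim X(\Gamma)$\\ \hline
$\GC$, $n$ even&$\spp_n$&$n-1$&diamond&$\oo_7$&$8$\\
$\GA$, $n\ge3$&$\sll_n$&$n+1$&$K_4$&$\oo_8$&$12$\\
$\tA$, $n\ge4$&$\sll_n$&$n+1$&house&$\oo_{10}$&$9$\\
$\tD$, $n\ge5$&$\oo_{2n-2}$&$n$&kite&$\oo_{10}$&$9$\\
$\GB$, $n\ge5$&$\oo_{2n-1}$&$n+2$\\
$\GD$, $n\ge5$&$\oo_{2n}$&$n+4$
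\end{tabular}
\medskip
\caption{The six families and the four sporadic graphs.}\label{t:graphs}
\end{table}

\begin{theorem}\label{th:graphs}
For a finite graph $\Gamma$ the following are equivalent.
\begin{enumerate}
\item $\LL(\Gamma,\ff)$ is classical for some $\ff\in X(\Gamma)$.
\item $\LL(\Gamma,\ff)$ is classical for all $\ff$ in an open dense subset of $X(\Gamma)$.
\item $\Gamma$ occurs in Table~\ref{t:graphs}.
\end{enumerate}
The only classical algebra obtained from $\Gamma$ is the one in the table.
\end{theorem}

To describe the parameters we need coordinates. Write $[y_1,\dots,y_k]$ for $[y_1,[y_2,\dots,y_k]]$, and put
\[
a_{ij}=\tfrac12\ff_i(x_j),\qquad T(i_1,\dots,i_k)=-\tfrac12\ff_{i_1}([x_{i_2},\dots,x_{i_k}]).
\]
The \emph{coordinates} for a graph in one of the six families are the $a_{ij}$, one for each edge, together with the following.
\begin{itemize}
\item For $\GA$ and $\tA$, with cycle $1,\dots,k$: the number $s=T(1,k,k-1,\dots,2)$. We put $\sigma=s^2-4a_{12}a_{23}\cdots a_{k1}$.
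\item For $\GD$, with $m=n-2$: the numbers
\[
s=T(1,3,2),\qquad s'=T(m,n,n-1),\qquad \tau=T(1,3,4,\dots,m,n,n-1,\dots,2).
\]
\item For $\GB$: the numbers $s$ and $\tau$. Here $a_{n-1,n}=s'=0$.
\item For $\tD$: the number $\tau$. Here $a_{12}=s=0$ as well.
\end{itemize}
In the last three cases, let $c_0$ and $c_1$ be the products of the $a_{i,i+1}$ with $3\le i<m$ over even and odd $i$, respectively. Put $c=(-1)^{n-1}c_0c_1$ and
\begin{gather*}
a=a_{12},\quad h=a_{13}a_{23},\quad \sigma=s^2-4ah,\qquad
a'=a_{n-1,n},\quad h'=a_{m,n-1}a_{mn},\quad \sigma'=s'^2-4a'h',\\
z=2\tau-css',\qquad R=z^2-c^2\sigma\sigma',\qquad
\Theta=\begin{cases}a'^2c_0^2\sigma+a^2c_1^2\sigma'+2aa'z&\text{if $n$ is odd,}\\
c_0^2\sigma\sigma'+a^2a'^2c_1^2-2aa'z&\text{if $n$ is even.}\end{cases}
\end{gather*}

\begin{table}[ht]
\begin{tabular}{lll}
$\Gamma$&$n$ odd&$n$ even\\ \hline
$\GC$&&$a_{12}a_{23}\cdots a_{n-1,n}$\\
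$\GA$&$\sigma\,a_{34}a_{45}\cdots a_{n-1,n}$&$\sigma\,a_{12}\cdot a_{34}a_{45}\cdots a_{n-1,n}$\\
$\tA$&$\sigma$&$\sigma\,(s-a_{12}a_{34}\cdots a_{n-1,n}-a_{23}a_{45}\cdots a_{n1})$\\
$\tD$&$z$&$z\,(z-8hh'c_0^2)$\\
$\GB$&$az\,(z-2ah'c_1^2)$&$z\,(az+2h'c_0^2\sigma)$\\
$\GD$&$R\,\Theta$&$R\,\Theta$
\end{tabular}
\medskip
\caption{The discriminant $\Delta$.}\label{t:disc}
\end{table}

\begin{theorem}\label{th:disc}
Let $\Gamma$ belong to one of the six families. The coordinates identify $X(\Gamma)$ with an affine space. For $\ff\in X(\Gamma)$, the algebra $\LL(\Gamma,\ff)$ is classical if and only if $\Delta(\ff)\ne0$, with $\Delta$ as in Table~\ref{t:disc}.
\end{theorem}

For example, $\GD$ gives $\oo_{2n}$ when $a_{12}=a_{n-1,n}=\tau=1$ and all other coordinates vanish. The exact criterion for the sporadic graphs is Theorem~\ref{th:spor}. For large graphs, these results account for all simple Lie algebras.

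\begin{theorem}\label{th:large}
Let $\FF$ have characteristic $0$, let $n\ge10$ and let $\ff\in X(\Gamma)$. If $\LL(\Gamma,\ff)$ is simple, then it is classical.
\end{theorem}

The bound is sharp, since $\widetilde E_8$ has nine vertices and gives $E_8$ \cite{DP}. We do not classify the graphs on at most nine vertices that give exceptional algebras.

\subsection{Contents and strategy}
Section~\ref{s:prelim} collects the results that we quote, and Section~\ref{s:frame} treats generating sets of maximal dimension for an arbitrary graph. In Section~\ref{s:siegel} we encode generators of an orthogonal Lie algebra by isotropic planes and their Gram matrix. The coordinates then become traces along closed walks, and $\Delta\ne0$ says that the natural module is nondegenerate and irreducible. This is worked out in Sections~\ref{s:real} and~\ref{s:param}.

Section~\ref{s:class} shows that Table~\ref{t:graphs} is complete. The main point is that, in maximal dimension, an intersection of two planes forces further intersections. This bounds $d(\Gamma)$ from above, and the bound passes to induced subgraphs. Theorem~\ref{th:large} is proved in Section~\ref{s:large}.

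\subsection{Conventions and notation}
Juxtaposition denotes the associative product of linear maps. Adjacency is written $i\sim j$. We use $D_n$, $E_6$, $\widetilde E_6$ and so on for Dynkin diagrams, and call $D_4$ the \emph{claw}. A \emph{transvection} is a nilpotent linear map of rank one.

\subsection{Related results}
Each graph in Table~\ref{t:graphs} has appeared before. The graphs $\GA$, $\GB$, $\GC$, $\GD$ are those of \cite{PPR}. The sufficient conditions given there require $a_{i,i+1}\ne0$ on all edges $\{i,i+1\}$, and for $\GD$ they involve roots of auxiliary equations. Draisma and in 't panhuis \cite{DP} found the generic algebra for the simply laced affine diagrams. The graph $K_4$ goes back to Cohen, Steinbach, Ushirobira and Wales \cite{CSUW}, and Roozemond \cite{Roo} treated all graphs on at most five vertices by computer. What is new here is that the list is complete, and that the conditions on $\ff$ are necessary as well as sufficient.

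Realizing the generators as transvections or Siegel elements, and identifying the group that they generate, is the method of \cite{PPR}. Lemma~\ref{l:irr} is a form of known results on groups generated by root subgroups \cite{Sta,Kan,LS}; we include a proof. The trace calculus for two $2\times2$ matrices is that of Vogt and Fricke. The rule in Lemma~\ref{l:force}(1) is, combinatorially, Gallai's forcing relation \cite{Gal} in the complementary graph.

\section{Preliminaries}\label{s:prelim}
In this section we state the known results that we use.

\begin{theorem}[\cite{ZK,CSUW,PPR,DP}]
The algebra $\LL(\Gamma,0)$ is finite-dimensional and nilpotent. Monomials that form a basis of it span every $\LL(\Gamma,\ff)$. The set $X(\Gamma)$ is an affine variety whose coordinate ring is generated by the functions $\ff\mapsto\ff_i(y)$. A Lie algebra generated by extremal elements has a unique symmetric associative bilinear form $f$, the \emph{extremal form}, such that $[x,x,y]=f(x,y)x$ for extremal $x$.
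\end{theorem}

By associativity, the pullback of $f$ to $\mathcal F_\Gamma$ is determined by the functionals $f(x_i,\cdot)$.

\begin{theorem}\label{th:known}\
\begin{enumerate}
\item \textup{\cite{DP}} For a simply laced Dynkin diagram of finite type, $\LL(\Gamma,0)$ is the positive part of the Chevalley algebra. For one of affine type with $e$ edges, $d(\Gamma)$ is the dimension of the Chevalley algebra of the corresponding finite type, and $X(\Gamma)$ is an affine space of dimension $e+1$.
\item \textup{\cite[Sections 4 and 5]{PPR}} For $\GA$, $\GB$, $\GD$, the number $d(\Gamma)$ is at most the dimension of the algebra in Table~\ref{t:graphs}. For these graphs and for all paths, a point of $X(\Gamma)$ is determined by its coordinates.
\item \textup{\cite[Theorem 5 and Section 6]{Roo}} For the diamond, $K_4$, the house and the kite, $d(\Gamma)$ is $21$, $28$, $45$, $45$, and $X(\Gamma)$ is an affine space of dimension $8$, $12$, $9$, $9$, respectively.
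\end{enumerate}
\end{theorem}

Part (3) rests on machine computation. By part (1), $\LL(\GC,0)$ is the algebra of strictly triangular matrices of size $n+1$.

\begin{theorem}[McLaughlin \cite{McL}]\label{th:mcl}
An irreducible subgroup of $\SL_n(\FF)$ generated by groups $1+\FF x$, with $x$ a transvection, is $\SL_n(\FF)$ or a symplectic group.
\end{theorem}

The noncentral extremal elements of $\sll_N$ and $\spp_N$ are transvections \cite[Section 6.1]{PPR}. The only nonzero proper ideal that a classical Lie algebra can have is the one-dimensional centre of $\sll_N$.

\section{The general framework}\label{s:frame}
In this section we derive the consequences of maximal dimension that hold for every graph.

A \emph{$\Gamma$-system} is a tuple $x_1,\dots,x_n$ in a Lie algebra such that nonadjacent elements commute and each $x_i$ is extremal in the subalgebra $\LL$ that they generate. It determines a \emph{parameter} $\ff$, and $\LL$ is a quotient of $\LL(\Gamma,\ff)$. The system is \emph{full} if $\dim\LL=d(\Gamma)$. In that case $\ff\in X(\Gamma)$ and $\LL=\LL(\Gamma,\ff)$.

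\begin{lemma}\label{l:full}
In a full system, a homogeneous Lie polynomial that is nonzero in $\LL(\Gamma,0)$ is not a linear combination of shorter monomials. The subsystem on any induced subgraph is full.
\end{lemma}
\begin{proof}
Filter $\LL$ by length. The generators are sandwiches in the associated graded algebra, so this is a quotient of $\LL(\Gamma,0)$. By dimension it equals $\LL(\Gamma,0)$, which is the first claim. For an induced subgraph $\Gamma'$, the map $\LL(\Gamma',0)\to\LL(\Gamma,0)$ is injective, since killing the other generators gives a left inverse. The second claim follows.
\end{proof}

We write $\LL(\Gamma,0)_\lambda$ for the component of multidegree $\lambda$, and $\alpha_t$ for the multidegree of $x_t$.

\begin{lemma}\label{l:grow}\
\begin{enumerate}
\item Adding an edge to $\Gamma$ strictly increases $d(\Gamma)$.
\item Let $t\sim k$. If $\lambda_t=0<\lambda_k$, then $\dim\LL(\Gamma,0)_{\lambda+\alpha_t}\ge\dim\LL(\Gamma-t,0)_\lambda$. In particular,
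\begin{equation}\label{e:grow}
d(\Gamma)\ge2\,d(\Gamma-t)-d(\Gamma-t-k)+1.
\end{equation}
\item Let $\Gamma-t$ be $\widetilde D_4$ or $\widetilde E_6$, and let $t$ be adjacent to one of its leaves. Then $d(\Gamma)-d(\Gamma-t)$ is at least $24$ or $54$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Deleting the edge $\{i,j\}$ passes to a quotient in which the nonzero element $[x_i,x_j]$ vanishes.

(2) Let $\mathcal N=\LL(\Gamma-t,0)$, and let $\partial$ be the derivation that multiplies $\mathcal N_\lambda$ by $\lambda_k$. Let $E$ be a copy of $\mathcal N\rtimes\FF\partial$, regarded only as an $\mathcal N$-module. Every $x_i^2$ acts as zero on $E$. In $\mathcal N\ltimes E$, with $E$ abelian, put $x_t=\partial\in E$. This gives a $\Gamma$-system of sandwiches. The element $[x_t,x_k]$ is the copy of $x_k$ in $E$, and it generates the copies of all $\mathcal N_\lambda$ with $\lambda_k>0$.

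(3) Let $\mathfrak g$ be the Chevalley algebra of type $D_4$ or $E_6$. Generate it by the simple root vectors and a lowest root vector, assigning the latter to the given leaf. Let $E$ be the direct sum of the minuscule modules, of dimension $3\cdot8$ or $2\cdot27$. Root vectors have square zero on $E$. Let $x_t$ be the sum of the highest weight vectors. It is killed by the simple root vectors, and it generates $E$ because the summands are irreducible and pairwise nonisomorphic. So we have a $\Gamma$-system generating $\mathfrak g\ltimes E$.
\end{proof}

\begin{lemma}\label{l:closed}
Let the parameter $\ff(y)$ depend polynomially on a point $y$ of a vector space $Y$. If $\ff(y)\in X(\Gamma)$ for a dense set of $y$, then this holds for all $y$.
\end{lemma}
\begin{proof}
Impose the defining relations over the ring $\FF[Y]$. By induction on length, a monomial basis of $\LL(\Gamma,0)$ spans the resulting module. The coefficients of a linear relation among these monomials vanish on a dense set, so they are zero. Hence the module is free, and all its fibres $\LL(\Gamma,\ff(y))$ have dimension $d(\Gamma)$.
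\end{proof}

\section{Siegel elements}\label{s:siegel}
In this section we describe systems in orthogonal Lie algebras by matrices, and decide when they generate the whole algebra.

\subsection{Planes and matrices}
Let $V$ carry a symmetric bilinear form $B$, possibly degenerate. Then $\Lambda^2V$ is a Lie algebra acting on $V$, with
\[
(u\wedge v)w=B(v,w)u-B(u,w)v,\qquad [Z,u\wedge v]=Zu\wedge v+u\wedge Zv.
\]
If $B$ is nondegenerate, it is $\oo(V)$. For isotropic $p$ and $v,v'\in p^\perp$, expanding the brackets gives
\begin{equation}\label{e:triple}
[p\wedge v,\,p\wedge v',\,Z]=B(v,v')\,p\wedge Zp-B(v,Zp)\,p\wedge v'-B(v',Zp)\,p\wedge v.
\end{equation}
A \emph{Siegel element} is an element $x=u\wedge v$ for which $\langle u,v\rangle$ is a totally isotropic plane. By \eqref{e:triple} it is extremal, with $f(x,Z)=-\tr(xZ)$. Two Siegel elements whose planes have nonzero intersection commute. If the planes are independent, the elements commute if and only if the planes are perpendicular.

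\begin{lemma}\label{l:classical}
Let $\ff\in X(\Gamma)$ and let $\LL=\LL(\Gamma,\ff)$ be classical.
\begin{enumerate}
\item $\Gamma$ is connected, and the extremal form has rank at least $d(\Gamma)-1$.
\item If $\LL$ is $\sll_N$ or $\spp_N$, then $N\le n$.
\item If $\LL=\oo(V)$, then the $x_i$ are Siegel elements whose planes span $V$.
\item In all cases there is a full $\Gamma$-system of Siegel elements.
\end{enumerate}
\end{lemma}
\begin{proof}
A disconnected graph would make $\LL$ a direct sum of two nonzero ideals. As $\LL$ is not nilpotent, $\ff\ne0$, so the radical of the extremal form is a proper ideal. This gives (1).

No $x_i$ is central, by Lemma~\ref{l:full}. So in $\sll(W)$ or $\spp(W)$ the $x_i$ are transvections, and their images span $W$. This gives (2). The embedding $\sll(W)\subset\oo(W\oplus W^*)$ takes transvections to Siegel elements, so (4) follows once we have (3).

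Let $x\in\oo(V)$ be extremal, with $\dim V\ge7$. Since $\ad x$ is nilpotent, so is $x$. The map
\[
(\ad x)^2\colon u\wedge v\mapsto x^2u\wedge v+2\,xu\wedge xv+u\wedge x^2v
\]
has rank at most one. Suppose that $u$ generates a Jordan block of size $k\ge3$, with invariant complement $V'$. The map is injective on $u\wedge V'$, so $k\ge6$. But then $u\wedge x^{k-1}u$ and $xu\wedge x^{k-1}u$ have independent images. Hence $x^2=0$, and the image of $x$ is totally isotropic. The rank of $x$ is even, so we can choose $xu,xv$ independent. Then $x$ is a multiple of $xu\wedge xv$. Finally, the sum of the planes is a submodule, so it is $V$.
\end{proof}

Let $x_i=u_i\wedge v_i$ be Siegel elements with planes $\ell_i$. The matrix of $x_i\colon\ell_j\to\ell_i$ is
\[
A_{ij}=\begin{pmatrix}B(v_i,u_j)&B(v_i,v_j)\\-B(u_i,u_j)&-B(u_i,v_j)\end{pmatrix}.
\]
We have $A_{ii}=0$ and $A_{ji}=-\overline{A_{ij}}$, where $\bar q=\tr(q)-q$ is the adjugate. Conversely, a block matrix $A$ with these properties defines a form on the space $V_A$ with basis $u_1,v_1,\dots,u_n,v_n$. Its Gram determinant is $\det A$, and $A$ is the matrix of $\sum x_i$. Let $\LL_A\subset\Lambda^2V_A$ be generated by the $x_i$. It maps onto the algebra generated by any Siegel elements with matrix $A$.

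Let $Y(\Gamma)$ be the space of those $A$ with $A_{ij}=0$ for $i\not\sim j$. Each $A\in Y(\Gamma)$ gives a $\Gamma$-system, whose parameter we call $\ff_A$. The group $\SL_2^n$ acts on $Y(\Gamma)$ by changing the bases of the planes, and this does not change the $x_i$.

The \emph{weight} of a walk $i_0,\dots,i_k$ is $A_{i_0i_1}\cdots A_{i_{k-1}i_k}$. For a closed walk, its trace is $\tr(x_{i_1}\cdots x_{i_k})$. In particular,
\begin{equation}\label{e:back}
a_{ij}=\det A_{ij},\qquad A_{ij}A_{ji}=-a_{ij}.
\end{equation}
So a backtrack in a walk only contributes a scalar.

Suppose that $A_{ij}=\operatorname{diag}(M_{ij},-M_{ji})$ for an $n\times n$ matrix $M$. Then $E_{ij}\mapsto u_i\wedge v_j$ identifies the $n\times n$ matrices with a subalgebra containing $\LL_A$, in which
\begin{equation}\label{e:M}
[Z,Z']=ZMZ'-Z'MZ,\qquad x_i=E_{ii},\qquad f(Z,Z')=-2\tr(ZMZ'M).
\end{equation}
The functional $\tr(ZM)$ vanishes on $\LL_A$. If $M$ is skew, then $\LL_A$ consists of symmetric matrices.

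\begin{lemma}\label{l:tree}
Let $\Gamma$ be connected and $A\in Y(\Gamma)$. If $\Gamma$ is a tree, then $\dim\LL_A\le\binom{n+1}2$. If $\Gamma$ has exactly one cycle, then $\dim\LL_A\le n^2-1$.
\end{lemma}
\begin{proof}
The dimension is lower semicontinuous, so we may take $A$ generic. Using $\SL_2^n$, make the blocks on a spanning tree scalar. If there is one more edge, diagonalize its block by a simultaneous conjugation. Now apply the two remarks after \eqref{e:M}.
\end{proof}

\subsection{Irreducible systems}

\begin{lemma}\label{l:loop}
Let $V=\sum\ell_i$ be nondegenerate. Fix a vertex $k$, and let $\mathcal A_k$ be the algebra spanned by $1$ and the weights of closed walks at $k$. If the $x_i$ act irreducibly on $V$, then $\mathcal A_k=M_2(\FF)$. The converse holds if every vertex lies on a closed walk at $k$ of nonzero weight.
\end{lemma}
\begin{proof}
If $V$ is irreducible and $0\ne w\in\ell_k$, then $\ell_k=x_kV\subset\mathcal A_kw$. Burnside's theorem gives $\mathcal A_k=M_2(\FF)$.

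For the converse, let $V'$ be the submodule generated by $\ell_k$. A closed walk through $i$ has weight $\pm\bar q_1q_2$, where $q_1,q_2$ are weights of walks from $i$ to $k$. Their images lie in $V'\cap\ell_i$. If both images lay in one line, we would have $\bar q_1q_2=0$. So $\ell_i\subset V'$ for all $i$, and $V'=V$. Now let $U$ be a submodule. If $x_kU=0$, then $U$ is perpendicular to $\ell_k$, hence to $V'$, and $U=0$. Otherwise $U\cap\ell_k\ne0$, so $U\supset\ell_k$ and $U=V$.
\end{proof}

\begin{lemma}\label{l:irr}
Let $V$ be nondegenerate of dimension $N\ge8$, and let $\LL\subset\oo(V)$ be irreducible and generated by Siegel elements. Then $\LL=\oo(V)$, or $N=8$ and $\LL$ is $\oo_7$ in its spin representation.
\end{lemma}
\begin{proof}
The groups $1+\FF x_i$ generate a closed connected irreducible subgroup $G$ of $\mathrm{SO}(V)$, which is therefore semisimple. The algebra $\LL$ is a $G$-submodule of $\operatorname{Lie}G$. The Siegel elements $x$ with $1+\FF x\subset G$ form, with $0$, a closed $G$-stable cone. By Borel's fixed point theorem, one of these groups $1+\FF x$ is normalized by a Borel subgroup. It is thus the root group of a dominant root $\alpha$.

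Suppose that $G$ has more than one simple factor. Then $V=V'\otimes V''$, where the factor containing $1+\FF x$ acts on $V'$. Since $x$ has rank two, $\dim V''=2$. Some generator $1+tx_i$ is a product $g'\otimes g''$ of unipotent elements with $g''\ne1$. Then $x_i$ has rank at least $\dim V'$, and so $N\le4$. Hence $G$ is simple.

Let $\lambda$ be the highest weight of $V$, and let $\mu$ be a conjugate of $\lambda$ with $\langle\mu,\alpha^\vee\rangle=-j<0$. By the representation theory of $\SL_2$, the vector $(1+tx)v_\mu$ has degree exactly $j$ in $t$. So $\langle\lambda,\alpha^\vee\rangle=1$, and there are at most two such $\mu$. In characteristic not $2$, a short root group is normalized by a Borel subgroup only in type $G_2$, and there $\langle\lambda,\alpha^\vee\rangle\ge2$. So $\alpha$ is the highest root. The weights with $\langle\lambda,\alpha^\vee\rangle=1$, and the corresponding numbers of $\mu$, are
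\[
\begin{array}{c|c|c|c|c|c|c}
A_r,\ \omega_k&C_r,\ \omega_k&B_r\text{ or }D_r,\ \omega_1&B_r,\text{ spin}&D_r,\text{ half-spin}&G_2&F_4,E_6,E_7\\ \hline
\binom{r-1}{k-1}&2^{k-1}\binom{r-1}{k-1}&2&2^{r-2}&2^{r-3}&2&6,\,6,\,12
\end{array}
\]
where the exceptional groups act on their smallest modules. On the natural modules of $A_r$ and $C_r$ and their duals, $x$ would have rank one. As $N\ge8$, only $G=\mathrm{SO}(V)$ and the spin module of $B_3$ remain. In both cases $\operatorname{Lie}G$ is an irreducible $G$-module, so it equals $\LL$.
\end{proof}

\section{Realizations of the six families}\label{s:real}
In this section we construct, for each family, a vector space of \emph{standard systems} and prove the following.

\begin{theorem}\label{th:standard}
Let $\Gamma$ belong to one of the six families.
\begin{enumerate}
\item The values $\ff_i(y)$ of a standard system are polynomials in its coordinates.
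\item Every value of the coordinates is attained by a standard system.
\item A standard system with $\Delta\ne0$ generates the algebra in Table~\ref{t:graphs}, and hence is full.
\end{enumerate}
\end{theorem}

We first observe that $s$, $s'$ and $\tau$ are the traces of the weights of the closed walks that define them, whenever $A$ lies in $Y(\GA)$, $Y(\tA)$ or $Y(\GD)$. Indeed,
\[
T(i_1,\dots,i_k)=\tfrac12\tr\bigl(x_{i_1}[x_{i_2},\dots,x_{i_k}]\bigr).
\]
Expand the bracket into words. For $k=3$ there are two words. In the other cases $i_k=2$, and $x_2$ has zero product with every $x_j$ with $j\ge4$. For $\tau$, the outermost $x_3$ can be placed next to $x_2$, but the other end of the word then has zero product with $x_1$. So only $x_{i_2}\cdots x_{i_k}$ and its reverse contribute. They contribute equally because the $x_i$ are skew.

\subsection{The graphs $\GC$, $\GA$ and $\tA$}\label{ss:A}
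The standard systems are those of \eqref{e:M}, with $M_{ij}=0$ for $i\not\sim j$. For paths we require $M$ to be skew, and we allow $n$ to be odd. We have $a_{ij}=-M_{ij}M_{ji}$.

\begin{proof}[Proof of Theorem~\ref{th:standard} for these graphs]
For a path, (1) follows from \eqref{e:back}, and (2) is clear. If all $a_{i,i+1}$ are nonzero, then $[x_j,x_{j-1},\dots,x_i]$ is a nonzero multiple of $E_{ij}+E_{ji}$. So the system is full, for every $n$. For even $n$ the matrix $M$ is then invertible, and $Z\mapsto ZM$ is an isomorphism onto $\spp_n$.

Now let $\Gamma$ have a cycle of length $k$. Part (1) follows from \eqref{e:back} and the Cayley--Hamilton theorem for the weight of the cycle. Let $\pi$ and $\pi'$ be the products of the entries of $M$ around the cycle, in the direction defining $s$ and in the opposite direction. Then
\[
s=\pi+(-1)^k\pi',\qquad a_{12}\cdots a_{k1}=(-1)^k\pi\pi',\qquad\sigma=(\pi-(-1)^k\pi')^2.
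\]
For (2), solve the first two equations for $\pi$ and $\pi'$. If one of these is nonzero, choose entries in that direction with this product, and let the $a_{ij}$ determine the opposite entries. If both vanish, some $a_{ij}$ on the cycle vanishes, and we put $M_{ij}=M_{ji}=0$ there.

Expanding the determinant gives
\[
\begin{array}{l|ll}
\det M&n\text{ odd}&n\text{ even}\\ \hline
\GA&(\pi+\pi')\,a_{45}a_{67}\cdots a_{n-1,n}&a_{12}a_{34}\cdots a_{n-1,n}\\
\tA&\pi+\pi'&a_{12}a_{34}\cdots a_{n-1,n}+a_{23}a_{45}\cdots a_{n1}-s.
\end{array}
\]
So $\Delta\ne0$ is equivalent to
\begin{equation}\label{e:three}
\sigma\ne0,\qquad\det M\ne0,\qquad a_{ij}\ne0\text{ for all edges outside the cycle}.
\end{equation}
Assume this. The map $Z\mapsto ZM$ is injective and takes $x_i$ to a transvection with image $\FF e_i$. A nonzero invariant subspace contains some $e_i$. The directed graph of nonzero entries of $M$ is strongly connected, so the subspace contains all $e_i$. An invariant symplectic form $\omega$ would give $M_{ij}=\gamma_i\,\omega(e_i,e_j)$ for some scalars $\gamma_i$, and hence $\sigma=0$. By Theorem~\ref{th:mcl}, the generated algebra is stable under $\SL_n$. It contains a transvection, so it is $\sll_n$.
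\end{proof}

\subsection{The graphs $\GD$, $\GB$ and $\tD$}
For $\GD$, the standard systems are given by all $A\in Y(\GD)$, with $V=V_A$. For $\GB$, we take those $A\in Y(\GD)$ for which $u_n-u_{n-1}$ lies in the radical of $V_A$, and let $V$ be the quotient by this vector. Then $\ell_{n-1}$ and $\ell_n$ share the vector $p=u_{n-1}=u_n$, so $x_{n-1}$ and $x_n$ commute. For $\tD$ we also do this with $u_2-u_1$. Thus $\dim V$ is $2n$, $2n-1$ or $2n-2$.

Put
\[
P=A_{32}A_{21}A_{13},\qquad Q=A_{mn}A_{n,n-1}A_{n-1,m},\qquad C=A_{34}\cdots A_{m-1,m},
\]
and $Q'=(-1)^{n-1}CQ\bar C$. Then
\[
\tr P=s,\quad\det P=ah,\quad\tr Q'=cs',\quad\det Q'=c^2a'h',\quad\tr PQ'=\tau.
\]
For $\GB$ and $\tD$, with $\kappa=B(v_{n-1},v_n)$, we have
\begin{equation}\label{e:fork}
Qw=x_mx_nx_{n-1}w=-\kappa\,B(p,w)\,x_mp\qquad(w\in\ell_m).
\end{equation}

\begin{lemma}\label{l:det}
For $A\in Y(\GD)$ we have $\det A=(-1)^n\Theta$.
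\end{lemma}
\begin{proof}
We may take $A$ generic and assume that $A_{i,i+1}$ is scalar for $3\le i<m$. Eliminate the vertices $1,2$ and $n-1,n$ by Schur complements. This gives a factor $a^2a'^2$, and it adds the diagonal blocks $U=(P-\bar P)/a$ at vertex $3$ and $U'=(Q-\bar Q)/a'$ at vertex $m$. These are traceless, and
\[
\det U=-\sigma/a^2,\qquad\det U'=-\sigma'/a'^2,\qquad\tr UU'=2z/(aa'c).
\]
Eliminating a vertex $i<m$ with diagonal block $q$ adds $a_{i,i+1}q^{-1}$ at vertex $i+1$. Doing so for $i=3,\dots,m-1$, we find that $\det A/(aa')^2$ is $\det(c_0U+c_1U')$ for odd $n$ and $\det(c_0UU'+c_1)$ for even $n$. Now expand, using $\det(q+q')=\det q+\det q'+\tr(q\bar q')$.
\end{proof}

\begin{lemma}\label{l:Delta}
For a standard system, $\Delta\ne0$ if and only if $V$ is nondegenerate and irreducible.
\end{lemma}
\begin{proof}
By \eqref{e:back} and the Cayley--Hamilton theorem, $\mathcal A_3$ is generated by $P$ and $Q'$. Two $2\times2$ matrices generate $M_2(\FF)$ if and only if their commutator is invertible, and
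\[
-4\det(PQ'-Q'P)=R.
\]
If $R\ne0$, then $P$ and $Q'$ are nonzero, and their walks cover all vertices. So by Lemma~\ref{l:loop}, a nondegenerate $V$ is irreducible if and only if $R\ne0$. With Lemma~\ref{l:det} this settles $\GD$.

For $\GB$ and $\tD$ we have $R=z^2$. We may thus assume that $z\ne0$, and then $\kappa\ne0$ by \eqref{e:fork}. Consider $\GB$. In $V_A$, change $B(u_{n-1},u_n)$ from $0$ to $\epsilon$. The vector $r=u_n-u_{n-1}$ now has $B(r,r)=-2\epsilon$. It is perpendicular to $\frac12(u_{n-1}+u_n)$ and to all other basis vectors. So the coefficient of $\epsilon$ in $\det A$ is $-2$ times the Gram determinant of $V$. On the other hand, $a'=\epsilon\kappa$, and $s'$ is a multiple of $\epsilon$. So the coefficient of $\epsilon$ in $\Theta$ is
\[
2\kappa a(z-2ah'c_1^2)\quad(n\text{ odd}),\qquad-2\kappa(az+2h'c_0^2\sigma)\quad(n\text{ even}).
\]
For $\tD$, perturb both ends, by $\epsilon$ and $\epsilon'$, and take the coefficient of $\epsilon\epsilon'$. Up to a nonzero factor it is $z$ for odd $n$, and $z-8hh'c_0^2$ for even $n$.
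\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:standard} for these graphs]
(1) Each $\ff_i(y)$ is a linear combination of traces of closed walks. By \eqref{e:back} and the Cayley--Hamilton theorem, these reduce to $\tr Q$ and traces of words in $P$ and $Q'$. The latter are polynomials in $\tr P$, $\det P$, $\tr Q'$, $\det Q'$ and $\tr PQ'$.

(2) A matrix $q$ with $\det q=b_1b_2b_3$ is a product of three matrices with determinants $b_1,b_2,b_3$. For $q=0$ this is clear. Otherwise, write $q=g\operatorname{diag}(1,\det q)g'$ with $g,g'\in\SL_2$. So for $\GD$ we can prescribe $P$ and $Q$, subject only to their determinants. Take $P$ lower triangular with $P_{21}=1$, and $Q$ upper triangular, both with the required trace and determinant. Take $A_{i,i+1}=\operatorname{diag}(1,a_{i,i+1})$ for $3\le i<m$. Then $\tau$ is $\pm Q_{12}$ plus a constant, so it can be chosen freely.

When $u_{n-1}=u_n=p$, put $B(p,u_m)=0$ and $B(p,v_m)=1$. Then $Q=-\kappa E_{12}$ by \eqref{e:fork}, and $a_{mj}=-B(u_m,v_j)$ for $j=n-1,n$. These can all be prescribed. When $u_1=u_2$, we obtain $P=E_{21}$ in the same way, with the roles of the two basis vectors exchanged.

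(3) By Lemmas~\ref{l:Delta} and~\ref{l:irr}, the generated algebra $\LL$ is $\oo(V)$, unless $\Gamma=\widetilde D_4$ and $V$ is the spin module of $\LL\cong\oo_7$. In that case the spin group is transitive on isotropic lines, and inspection of a highest weight vector shows that $\LL p=p^\perp$. Since $\kappa\ne0$, equation \eqref{e:triple} gives $p\wedge\LL p\subset\LL$. So $\LL$ would contain all Siegel elements, which is impossible.
\end{proof}

\section{The parameter space}\label{s:param}
In this section we determine, for every graph in Table~\ref{t:graphs}, which parameters give a classical algebra.

\subsection{Parameters for the six families}
\begin{proof}[Proof of Theorem~\ref{th:disc}]
By Theorem~\ref{th:standard} and Lemma~\ref{l:closed}, the parameter of every standard system lies in $X(\Gamma)$. Parts (1) and (2) of that theorem then give a morphism from the coordinate space to $X(\Gamma)$ that is a section of the coordinate map. A section is a closed embedding. It is onto by Theorem~\ref{th:known}: for $\tA$ and $\tD$ by dimension, and otherwise by injectivity of the coordinate map. So the coordinate map is an isomorphism, and every $\ff\in X(\Gamma)$ is the parameter of a standard system. If $\Delta(\ff)\ne0$, then $\LL(\Gamma,\ff)$ is the algebra in Table~\ref{t:graphs}.

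Let $\Gamma$ be $\GC$, $\GA$ or $\tA$, and let $\Delta(\ff)=0$. By Lemma~\ref{l:classical}(1), it suffices to show that the extremal form has rank at most $d(\Gamma)-2$. We may compute this rank in any standard system with the given coordinates. For a path with $n=2$ the form is zero. For a longer path, $M$ and the generated algebra are block diagonal, so the rank is at most $d(\Gamma)-(n-1)$.

In the other two cases one of the conditions \eqref{e:three} fails. If $\sigma=0$, we can choose $M$ skew, and the rank is at most $\binom{n+1}2\le n^2-3$. If $a_{ij}=0$ on an edge outside the cycle, we choose $M_{ij}=M_{ji}=0$. Then the maps $E_{ii}M$ act reducibly, as they also do if $\det M=0$. By \eqref{e:M}, the rank is then at most $(n-1)^2+1\le n^2-3$.

Finally, let $\Gamma$ be $\GD$, $\GB$ or $\tD$, and let $\LL(\Gamma,\ff)$ be classical. Since $d(\Gamma)>n^2-1$, it is orthogonal by Lemma~\ref{l:classical}(2), and hence simple. So it is isomorphic to the algebra generated by a standard system, which equals $\Lambda^2V$ by dimension. If $V_0$ is the radical of $V$, then $V_0\wedge V$ lies in the radical of the extremal form. Hence $V_0=0$. So $V$ is irreducible, and $\Delta(\ff)\ne0$ by Lemma~\ref{l:Delta}.
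\end{proof}

\subsection{Parameters for the sporadic graphs}
The diamond, the house and the kite each have two vertices joined by three internally disjoint paths. For $A\in Y(\Gamma)$, let $q_1,q_2,q_3$ be the weights of these paths, and put
\[
R(A)=\det\bigl(\tr(q_i\bar q_j)\bigr)_{i,j\le3}.
\]
For $K_4$, let $\pm\lambda_1,\dots,\pm\lambda_4$ be the eigenvalues of $A$, and put
\[
R(A)=\prod(\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4).
\]
This product of eight factors is symmetric in the $\lambda_i^2$, so it is a polynomial in $A$.

\begin{theorem}\label{th:spor}
Let $\Gamma$ be sporadic and $\ff\in X(\Gamma)$. Then $\LL(\Gamma,\ff)$ is classical if and only if $\ff=\ff_A$ for some $A\in Y(\Gamma)$ with $R(A)\det A\ne0$. In that case it is the algebra in Table~\ref{t:graphs}. These $\ff$ contain an open dense subset of $X(\Gamma)$.
\end{theorem}
\begin{proof}
Suppose first that $\Gamma\ne K_4$, and let $k$ be the common initial vertex of the three paths. The algebra $\mathcal A_k$ is generated by the $q_i\bar q_j$. It is therefore a quotient of the even Clifford algebra of the ternary form $\det(t_1q_1+t_2q_2+t_3q_3)$. That algebra has dimension four, and it is simple exactly when the form is nondegenerate. So $\mathcal A_k=M_2(\FF)$ if and only if $R(A)\ne0$. In that case each of the three paths lies on a closed walk of nonzero weight. For the kite, $\det A\ne0$ forces $a_{ij}\ne0$ on the pendant edge, so the leaf lies on such a walk too. Hence, when $\det A\ne0$, the module $V_A$ is irreducible if and only if $R(A)\ne0$. Lemma~\ref{l:irr} and Theorem~\ref{th:known}(3) then show that $\LL_A=\LL(\Gamma,\ff_A)$ is the algebra in the table.

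Now let $\Gamma=K_4$ and $R(A)\det A\ne0$. Suppose that $U\ne V_A$ is a minimal nonzero submodule. Then $U=AU=\bigoplus x_iU$. A sum of two Siegel elements that is invertible on a $4$-space has scalar square, by \eqref{e:back}. If $U$ is nondegenerate, then $U$ and $U^\perp$ are each a sum of two of the planes. So we can arrange that $\lambda_1=\lambda_2$ and $\lambda_3=\lambda_4$, and $R(A)=0$.

Otherwise $U$ is totally isotropic, and each $x_iU$ has dimension at most one. So exactly $j=\dim U$ of the $x_i$ act nontrivially on $U$, and these act trivially on $U^\perp/U$. As $A$ is invertible with trace zero on $U$, we get $j\ge2$, and we can arrange that $\lambda_1+\dots+\lambda_j=0$. On $U^\perp/U$, the map $A$ is an invertible sum of $4-j$ Siegel elements. So $j=4$, or $j=2$ and $\lambda_3=\pm\lambda_4$. Again $R(A)=0$. Thus $V_A$ is irreducible. The polynomial $R$ vanishes on the spin representation of $\oo_7$, as one sees from its weights. So $\LL_A=\oo_8$ by Lemma~\ref{l:irr}.

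Conversely, let $\LL(\Gamma,\ff)$ be classical. By Lemma~\ref{l:classical}(2) and its dimension, it is the algebra in the table. Let $V$ be its natural module or, for the diamond, its spin module. The $x_i$ act as Siegel elements, and their $n$ planes span this $2n$-dimensional space. So the planes are independent, and those of nonadjacent vertices are perpendicular. Thus $V=V_A$ with $A\in Y(\Gamma)$ and $\det A\ne0$. For $\Gamma\ne K_4$, irreducibility gives $R(A)\ne0$. For $K_4$, the same argument shows that $\sum x_i$ is invertible on both half-spin modules. Its eigenvalues there are the numbers $\frac12(\pm\lambda_1\pm\dots\pm\lambda_4)$, so $R(A)\ne0$.

It remains to prove density. The set $Y^\circ\subset Y(\Gamma)$ where $R(A)\det A\ne0$ is not empty. For $K_4$ this holds because $\oo_8$ is generated by four extremal elements \cite{CSUW}. In the other cases the $q_i$ are arbitrary, and $\det A$ is not identically zero because the vertices are covered by disjoint edges and triangles.

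Consider the $A\in Y^\circ$ with a given parameter $\ff$. Their modules $V_A$ are twists of one another by automorphisms of $\LL(\Gamma,\ff)$. Inner automorphisms have finite index \cite{Ste}, so there are finitely many isomorphism classes. An isomorphism $V_A\to V_{A'}$ can be scaled to an isometry, which puts $A$ and $A'$ in one $\SL_2^n$-orbit. So if $\Gamma$ has $e$ edges, the image of $Y^\circ$ has dimension at least $4e-3n=\dim X(\Gamma)$. It is constructible, and $X(\Gamma)$ is irreducible.
\end{proof}

\section{No other graph gives a classical algebra}\label{s:class}
In this section we complete the proof of Theorem~\ref{th:graphs}. Call a connected graph \emph{orthogonal} if it has a full system of Siegel elements. By Lemma~\ref{l:full}, connected induced subgraphs of orthogonal graphs are orthogonal.

Fix such a system. Distinct nonadjacent vertices $i,j$ \emph{meet} if $\ell_i\cap\ell_j\ne0$. If they do not meet, their planes are perpendicular. A \emph{class} is a connected component of the relation of meeting. The planes in a class of size $k$ span at most $k+1$ dimensions. So if there are $\nu$ classes, then
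\begin{equation}\label{e:upper}
d(\Gamma)\le\binom{n+\nu}2.
\end{equation}
If no vertices meet, then $A\in Y(\Gamma)$ and Lemma~\ref{l:tree} applies. Since $d(D_4)=12>10$, every induced claw contains two vertices that meet.

\begin{lemma}\label{l:force}
Suppose that $i$ and $j$ meet.
\begin{enumerate}
\item If $k\sim i$ and $k\not\sim j$, then $k$ and $j$ meet.
\item If $i,k,j,l$ is an induced $4$-cycle, then $k$ and $l$ meet.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x_i=p\wedge v$ and $x_j=p\wedge v'$.

(1) Suppose that $\ell_k\perp\ell_j$. Then $y=[x_k,x_i]=p\wedge x_kv$, and $x_kv$ is perpendicular to $p$ and $v'$. By \eqref{e:triple}, $[y,x_j,Z]$ lies in $\langle y,x_j\rangle$ for every $Z$. Take a shortest path $j,j_1,\dots,j_r$ from $j$ to a neighbour of $i$ or $k$; here $r\ge1$. Then $[y,x_j,x_{j_1},\dots,x_{j_r}]$ is a combination of shorter monomials.

This element is nonzero in $\LL(\Gamma,0)$. To see this, kill all other generators, and if $j_r$ is adjacent to both $i$ and $k$, delete one of these two edges. What remains is a path, and in its algebra of triangular matrices the element is plus or minus the corner matrix unit. This contradicts Lemma~\ref{l:full}.

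(2) Suppose that $\ell_k\perp\ell_l$. By \eqref{e:triple}, modulo monomials of length two,
\[
[x_k,x_i,x_j,x_l]\equiv B(v,v')\,[x_k,p\wedge x_lp]=B(v,v')\,x_kp\wedge x_lp.
\]
The right side is skew in $k$ and $l$. So $[x_k,x_i,x_j,x_l]+[x_l,x_i,x_j,x_k]$ is a combination of shorter monomials. In the sandwich algebra of the path $k,j,l,i$, the first term is nonzero and the second is zero. This contradicts Lemma~\ref{l:full} again.
\end{proof}

\begin{lemma}\label{l:girth}
Suppose that $\Gamma$ has no cycles of length $3$ or $4$, and that there is more than one class. Then vertices that meet are leaves with a common neighbour.
\end{lemma}
\begin{proof}
Let $K$ be a class with at least two vertices. By Lemma~\ref{l:force}(1), a vertex outside $K$ is adjacent to all of $K$ or to none of it. As $\Gamma$ is connected, some outside vertex is adjacent to all of $K$. A second one would give a $4$-cycle, and an edge inside $K$ would give a triangle.
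\end{proof}

\begin{lemma}\label{l:five}
An orthogonal graph on five vertices is the path, is $D_5$, or occurs in Table~\ref{t:graphs}.
\end{lemma}
\begin{proof}
The statement allows all three trees. We go through the other connected graphs by their number of edges.

\emph{Five edges.} Besides $\widetilde A_4$, $\Gamma_{A;5}$ and $\Gamma_{B;5}$ there are two graphs. The first is a triangle $1,2,3$ with leaves $4\sim1$ and $5\sim2$. Its nonedges are $43,42,45,15,35$, and Lemma~\ref{l:force}(1) links each to the next. The second is a cycle $1,2,3,4$ with a leaf $5\sim1$. Here Lemma~\ref{l:force} links $24$ to $13$, then $13$ to $53$, and $53$ to $52$ and $54$. In both graphs, therefore, either no vertices meet or there is a single class. So $d(\Gamma)\le24$ by Lemma~\ref{l:tree} or \eqref{e:upper}. But \eqref{e:grow}, with $t=5$, gives $d(\Gamma)\ge2\cdot15-6+1=25$.

\emph{Six edges.} Besides $\Gamma_{D;5}$, the house and the kite there are two graphs, and both contain an induced claw. The first is $K_{2,3}$. By Lemma~\ref{l:force}(2) all its nonadjacent pairs meet, so $d(\Gamma)\le\binom72=21$. But it contains a $4$-cycle with a leaf, so $d(\Gamma)>25$. The second is a diamond with a leaf at a vertex of degree $3$. The claw gives $d(\Gamma)\le\binom92=36$. But the graph arises from $\Gamma_{B;5}$ by adding an edge, so $d(\Gamma)>36$.

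\emph{Seven or more edges.} If the three nonedges form a triangle, the last argument applies again. Otherwise the complement is a forest with at most three edges. It is then a proper subgraph of the path or of $D_5$, whose complements are the house and the kite. So $d(\Gamma)>45$, contrary to \eqref{e:upper}.
\end{proof}

\begin{lemma}\label{l:six}
In an orthogonal graph with $n\ge6$, every connected induced subgraph $\Gamma'$ on five vertices is the path, $D_5$, $\widetilde A_4$ or $\Gamma_{A;5}$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma'=\Gamma-t$. Let $k$ be a neighbour of $t$.

If $\Gamma'$ is $\Gamma_{D;5}$, the house or the kite, then $\Gamma'-k$ is a subgraph of the diamond. So \eqref{e:grow} gives $d(\Gamma)\ge90-21+1>\binom{12}2$.

If $\Gamma'=\Gamma_{B;5}$, then $\Gamma'-k$ is a subgraph of $\Gamma_{A;4}$, and $d(\Gamma)\ge72-15+1>\binom{11}2$. But the claw gives $\nu\le5$.

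If $\Gamma'=\widetilde D_4$, then any three of its four leaves include two that meet. So at least two pairs meet, $\nu\le4$, and $d(\Gamma)\le45$. If $k$ is the centre, \eqref{e:grow} gives $d(\Gamma)\ge53$. If $k$ is a leaf, Lemma~\ref{l:grow}(3) gives $d(\Gamma)\ge52$.
\end{proof}

Consider the following condition on a connected graph with $n\ge6$.
\begin{itemize}
\item[$(*)$] All degrees are at most $3$, and each vertex $t$ of degree $3$ has two neighbours $j,k$ that have no neighbours outside $\{t,j,k\}$.
\end{itemize}
If $(*)$ holds, deleting all these pairs $j,k$ leaves a cycle or a path, and each $t$ is an end of that path. So the graph is a path, is $D_n$, or belongs to one of the six families.

\begin{lemma}\label{l:list}
An orthogonal graph is a path, is $D_n$, or occurs in Table~\ref{t:graphs}.
\end{lemma}
\begin{proof}
All connected graphs with $n\le4$ are of this kind, and $n=5$ is Lemma~\ref{l:five}. For $n\ge6$ we verify $(*)$. By Lemma~\ref{l:six}, all degrees are at most $3$. Let $t$ have neighbours $i,j,k$, and let $l$ be any further vertex adjacent to one of these.

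If $j\sim k$, then these five vertices induce $\Gamma_{A;5}$. So neither $i$ nor $l$ is adjacent to $j$ or $k$, as required. If $i,j,k$ are pairwise nonadjacent, then the five vertices induce $D_5$, so $l$ is adjacent to just one of them, say $i$. Suppose that another such vertex $l'$ is adjacent to $j$ or $k$. The six vertices induce $E_6$, possibly with the extra edge $\{l,l'\}$. This graph has an induced claw, no cycles of length $3$ or $4$, and no two leaves with a common neighbour. By Lemma~\ref{l:girth} it has a single class, so its value of $d$ is at most $21$. This contradicts $d(E_6)=36$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graphs}]
Theorems~\ref{th:disc} and~\ref{th:spor} show that (3) implies (2), and their proofs identify the algebra. Clearly (2) implies (1). Assume (1). By Lemmas~\ref{l:classical} and~\ref{l:list}, it remains to exclude paths with $n$ odd and the graphs $D_n$.

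For a path with $n$ odd, generic standard systems are full, by Section~\ref{ss:A}. So every $\ff\in X(\Gamma)$ comes from a skew matrix $M$, by Lemma~\ref{l:closed} and Theorem~\ref{th:known}(2). This matrix has a kernel vector $u\ne0$. The matrices $uw^T+wu^T$ lie in the radical of the form \eqref{e:M} on symmetric matrices. So the rank is at most $d(\Gamma)-n$, contrary to Lemma~\ref{l:classical}(1).

For $D_n$ with $n\ge4$, we have $d(\Gamma)=n(n-1)$. This is not the dimension of $\sll_N$ or $\spp_N$ with $N\le n$. So the algebra is $\oo(V)$, and $n\ge5$. By \eqref{e:upper} there is more than one class. By Lemma~\ref{l:girth}, only the two leaves at the branch vertex can meet. Hence $A\in Y(\GA)$, and $\mathcal A_3$ is generated by the weight of the triangle. It is thus commutative, contrary to Lemma~\ref{l:loop}.
\end{proof}

\section{Large graphs give no exceptional algebra}\label{s:large}
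In this section we prove Theorem~\ref{th:large}, by comparing $d(\Gamma)$ with $\dim E_8=248$.

\begin{lemma}\label{l:ten}
Let $\Gamma$ be a tree on ten vertices other than the path, $D_{10}$ and $\widetilde D_9$. Then $d(\Gamma)>248$.
\end{lemma}
\begin{proof}
The number $d(\Gamma')-d(\Gamma'-k)$ is the dimension of the part of $\LL(\Gamma',0)$ that involves $x_k$. It does not decrease when $\Gamma'$ grows. By \eqref{e:grow}, attaching a new vertex at $k$ increases $d$ by more than this number. For $\widetilde E_7$ it is at least $133-63=70$ at every vertex. So if $\Gamma$ contains $\widetilde E_7$, then $d(\Gamma)\ge133+2\cdot71$. If $\Gamma$ contains $\widetilde E_8$, we are also done.

Suppose that $\Gamma$ contains $\widetilde E_6$. For each of the three other vertices $t$, let $\Gamma_t$ be the smallest subtree containing $\widetilde E_6$ and $t$. By Lemma~\ref{l:grow}, $d(\Gamma_t)-d(\Gamma_t-t)$ is at least $54$ if the path to $t$ starts at a leaf of $\widetilde E_6$, and at least $78-16+1=63$ otherwise. These three contributions lie in different multidegrees, so $d(\Gamma)\ge240$. If $\Gamma=\Gamma_t$ for some $t$, then either $\Gamma$ contains $\widetilde E_8$ or $d(\Gamma)\ge78+3\cdot63$. If not, the part involving all ten generators has not been counted. By Lemma~\ref{l:grow}(2), it is at least as large as the part of $\LL(\widetilde E_6,0)$ involving all generators. That part has dimension $78-3\cdot36+3\cdot20-12=18$, so $d(\Gamma)\ge258$.

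In the remaining cases, $\Gamma$ consists of a longest path $1,\dots,w-1$ and $r=11-w$ extra leaves, attached at positions $j$ with $2\le j\le w-2$. Since $\Gamma$ contains neither $\widetilde E_7$ nor $\widetilde E_8$, each extra leaf is either \emph{outer}, with $j\in\{2,w-2\}$, or \emph{inner}, with $\min(j,w-j)=3$. Inner leaves occur only for $w\le8$. For a set $S$ of extra leaves, let $b(S)$ be the dimension of the part of $\LL(\Gamma,0)$ that involves exactly these extra leaves.

Let $W=\FF^w$, and let $\mathcal T$ be the free associative algebra on symbols $\xi_l$, one for each extra leaf. The strictly lower triangular matrices act by derivations on the commutator algebra of $\mathcal T\otimes\Lambda W$. In the semidirect product, take $x_i=E_{i+1,i}$ for the path, and $\xi_l\otimes(e_1\wedge\dots\wedge e_j)$ for a leaf $l$ at position $j$. This is a $\Gamma$-system of sandwiches. It generates each $\xi_l\otimes\Lambda^jW$, and hence the brackets of these spaces. Using also the symmetry of the path, we obtain:
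\begin{enumerate}
\item[(a)] $b(S)\ge\binom w2$ if $|S|\le1$;
\item[(b)] $b(S)\ge\binom w3+\binom w6$ for a single inner leaf;
\item[(c)] $b(S)\ge\binom w4+2\binom w6$ for two outer leaves at the same position;
\item[(d)] $b(S)\ge\binom w5$ for two leaves at positions $2$ and $3$.
\end{enumerate}
A basis vector $\xi_l\otimes e_J$ involves all of $x_2,\dots,x_{w-2}$ if $J$ meets $\{w-1,w\}$ and does not contain $\{1,2\}$. There are $2w-3$ such $J$ for an outer leaf, and at least $4(w-4)$ for an inner one. So Lemma~\ref{l:grow}(2) gives $b(S)\ge2w-4$ for all nonempty $S$. With (a),
\[
d(\Gamma)\ge(r+1)\tbinom w2+(2^r-r-1)(2w-4).
\]
For $w=4,5,6,7,8,9$ this is $528$, $412$, $298$, $215$, $160$, $122$. So let $w\ge7$.

If two outer leaves share a position, (c) improves the last three numbers by $39$, $114$, $280$, which suffices. Otherwise there are at most two outer leaves, and for $w\ge9$ we get one of the excluded trees. For $w=7$ there are at least two inner leaves, and (b) gives $215+2\cdot21$. For $w=8$, two inner leaves give $160+2\cdot56$. If there is just one, the positions are $2,3,6$ up to symmetry, and (b) and (d) give $160+56+44$.
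\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
Suppose that $\LL(\Gamma,\ff)$ is exceptional. Then $\Gamma$ is connected and $d(\Gamma)\le248$. Every subtree of $\Gamma$ on at most ten vertices, induced or not, extends to one on exactly ten. By Lemmas~\ref{l:grow}(1) and~\ref{l:ten}, $\Gamma$ has no subgraph $\widetilde D_4$ or $E_6$. In particular, all degrees are at most $3$.

We verify $(*)$. Let $t$ have neighbours $i,j,k$, and let $O$ be the set of remaining vertices. Two disjoint edges from $\{i,j,k\}$ to $O$ would give $E_6$. So all these edges share a vertex. Suppose that they share $l\in O$, with $l\sim i$ and $l\sim j$. Then there is a path $l,l',l''$ in $O$, and we find $E_6$ with centre $l$ and arms $(l',l'')$, $(i,t)$, $(j)$. So we may assume that only $i$ has neighbours in $O$. If $i\sim j$, then there is a path $i,l,l'$ with $l,l'\in O$, and we find $E_6$ with centre $i$ and arms $(l,l')$, $(t,k)$, $(j)$. The case $i\sim k$ is the same. This proves $(*)$.

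Hence $d(\Gamma)$ is $\binom{n+1}2$, $n(n-1)$, $n^2-1$, or $\binom N2$ with $N\ge2n-2$. For $n\ge10$, the only exceptional dimension among these is $78$, for the path on twelve vertices. The extremal form of a simple algebra is nondegenerate, so the proof of Theorem~\ref{th:disc} gives $\Delta(\ff)\ne0$. The algebra is then $\spp_{12}$, a contradiction.
\end{proof}

\end{document}
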